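# A short proof of the Hieber–Prüss theorem on non-isothermal nematic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Hieber and Prüss on well-posedness, stability and long-time behaviour for the non-isothermal simplified Ericksen–Leslie system. The hypotheses and the range of exponents are unchanged. The linear theory reduces to one scalar Fourier multiplier and an even reflection. The nonlinear theory rests on the Gagliardo–Nirenberg inequality. One clause of the original statement, exponential convergence of *every* bounded solution, is false in general. We give counterexamples and determine exactly when a bounded solution converges exponentially to a constant state.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain of class $C^{3-}=C^{2,1}$. The unknown $z=(u,\theta,d)$ consists of the velocity, the temperature and the director. The constant density is normalised to 1. Put $\tau=\frac12|\nabla d|^2$. A free energy $\psi(\theta,\tau)$ determines
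$$\eta=-\psi_\theta,\qquad e=\psi+\theta\eta,\qquad \kappa=-\theta\psi_{\theta\theta},\qquad \lambda=\psi_\tau .$$
As in [HP16], we assume that on $(0,\infty)\times[0,\infty)$
$$\psi\in C^4,\qquad \mu_s,\alpha,\gamma\in C^2,\qquad \mu_s,\ \alpha,\ \gamma,\ \kappa,\ \lambda,\ \lambda+2\tau\lambda_\tau>0 .$$
Write $\mathcal D_t=\partial_t+u\cdot\nabla$, $D=\frac12(\nabla u+\nabla u^{\mathsf T})$ and $S_{ij}=2\mu_sD_{ij}-\lambda\,\partial_id\cdot\partial_jd$. Repeated indices are summed. The system is
$$
\begin{aligned}
\mathcal D_tu+\nabla\pi&=\operatorname{div}S,\qquad \operatorname{div}u=0,\\
\mathcal D_te-\operatorname{div}(\alpha\nabla\theta)&=S:\nabla u+\partial_i(\lambda\,\partial_id\cdot\mathcal D_td),\\
\gamma\,\mathcal D_td&=\operatorname{div}(\lambda\nabla d)+\lambda|\nabla d|^2d,
\end{aligned}\tag{1}
$$
with $u=0$, $\partial_\nu\theta=0$ and $\partial_\nu d=0$ on $\partial\Omega$. The signs and the definition of $\lambda$ are those derived in [HP16, §2.3] and used in [HP17]. Display (4.1) of [HP16] has misprints.

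Fix $1<p,q<\infty$ and $\mu$ with
$$\frac1p+\frac n{2q}<\mu\le1. \tag{2}$$
The spaces are
$$
\begin{aligned}
Y_0&=L_q\times H^1_q, & Y_1&=\{(\theta,d)\in H^2_q\times H^3_q:\ \partial_\nu\theta=0,\ \partial_\nu d=0\},\\
X_0&=L_{q,\sigma}\times Y_0, & X_1&=\{u\in H^2_q\cap L_{q,\sigma}:\ u|_{\partial\Omega}=0\}\times Y_1 .
\end{aligned}
$$
We write $\|\cdot\|_j$ for the norm of $X_j$. Let $Z_\mu=(X_0,X_1)_{\mu-1/p,p}$, which is the space $X_{\gamma,\mu}$ of [HP16]. Let $Z_\mu^+$ be the subset where $\theta>0$ on $\overline\Omega$.

The notation $f\in L_{p,\mu}$ means $t^{1-\mu}f\in L_p$. The solution space is
$$\mathbb E_\mu(T)=H^1_{p,\mu}(0,T;X_0)\cap L_{p,\mu}(0,T;X_1)\subset C([0,T];Z_\mu),$$
and we include $\sup_t\|z(t)\|_{Z_\mu}$ in its norm. Finally, let
$$\mathcal E=\{(0,\theta,d)\in X_1:\ \theta>0\text{ constant},\ |d|=1,\ \operatorname{div}(\lambda\nabla d)+\lambda|\nabla d|^2d=0\}.$$
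These states are stationary, because for them $\operatorname{div}S=-\nabla\psi$.

**Theorem.** *Let $z_0\in Z_\mu^+$.*

**(a)** *Problem (1) has a unique maximal solution $z\in C([0,t^+);Z^+_\mu)\cap C((0,t^+);Z_1)$ with $z(0)=z_0$ and $z\in\mathbb E_\mu(T)$ for all $T<t^+$. It depends locally Lipschitz continuously on $z_0$, and $t\dot z\in\mathbb E_\mu(T)$.*

**(b)** *If $|d_0|=1$, then $|d|\equiv1$, the energy $\int(\frac12|u|^2+e)$ is conserved, and the entropy $\mathsf N=\int\eta$ is nondecreasing. If $\mathsf N$ is constant on an interval, then $z$ is there a fixed element of $\mathcal E$. Thus (1) generates a local semiflow on $\{z\in Z_1^+:|d|=1\}$ with strict Lyapunov functional $-\mathsf N$.*

**(c)** *If*
$$\sup_{t<t^+}\big(\|z(t)\|_{Z_\mu}+\|1/\theta(t)\|_{L_\infty}\big)<\infty, \tag{3}$$
*then $t^+=\infty$ and $\{z(t):t\ge1\}$ is relatively compact in $Z_1^+$.*

**(d)** *Every constant state $z_*=(0,\theta_*,d_*)$, with $\theta_*>0$ and $d_*\in\mathbb R^n$, is stable in $Z_\mu$ and in $Z_1$. If $\|z_0-z_*\|_{Z_\mu}$ is small, then $z$ is global and converges exponentially in $Z_1$ to a constant state.*

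**(e)** *If $|d_0|=1$ and (3) holds, then $\operatorname{dist}_{Z_1}(z(t),\mathcal E)\to0$. The solution converges exponentially in $Z_1$ to a constant state if and only if $\liminf_{t\to\infty}\|\nabla d(t)\|_{L_2}=0$. In particular, it does so whenever $\mathcal E$ consists of constants.*

### Previous work

This is the main analytic result of Hieber and Prüss [HP16, Theorems 3, 5 and 6]. It extends the isothermal theory of [HNPS].

In [HP16] the exponential convergence in (e) is stated unconditionally, because Lemma 1 there asserts that $\mathcal E$ always consists of constants. Du, Shao and Simonett [DSS1, DSS2] observed that this lemma is false, and proved convergence to the set of equilibria for related models. Section 5 shows that the unconditional clause itself fails. All other assertions of the three theorems are proved here in full.

The simplest earlier proof I know is that of [HP16]. The later paper [HP17] allows general Leslie stresses, with a larger symbol and the same abstract theory.

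### What is new

The contribution is the proof.

| Step | In [HP16] | Here |
|---|---|---|
| Whole space | An auxiliary reduced system, the $\mathcal R$-boundedness theory of [DHP], then recovery of $d$ | One scalar symbol and the Marcinkiewicz theorem |
| Half-space | The Lopatinskii–Shapiro condition, the boundary theory of [DHP], then further Neumann and Dirichlet problems for $d$ | Even reflection |
| Local existence | Abstract theory for singular lower-order terms [LPW] | Inequality (4) and a contraction |
| Stability | Generalised principle of linearised stability [PSZ] | Subtraction of the mean |

We also freeze the coefficients *after* differentiating the director equation. The principal part then depends continuously on $(\theta,\nabla d)$ in the supremum norm, so one argument covers all of (2). This matters when $2(\mu-1/p)<1$. In that range the coefficients need not lie in $H^1_q$, and the differential operator of [HP16] need not map $Y_1$ into $Y_0$.

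Reflection, localisation, Angenent's parameter trick [A] and LaSalle's argument are classical. Positivity and Schur complements of the symbol are also used in [HP17]. Our stability argument is an elementary version of the idea of [PSZ].

### Standard facts used

**(F1) Marcinkiewicz's theorem** [S, Ch. IV]. A smooth function $m$ on $\mathbb R^N$ with $|y^\beta\partial^\beta m(y)|\le C$ for all $\beta\in\{0,1\}^N$ is an $L_q$ multiplier, of norm at most $c(N,q)C$.

**(F2) The Neumann problem** [G, Ch. 2]. For $\omega>0$ and $k=0,1$, the operator $\omega-\Delta$ maps $\{f\in H^{k+2}_q:\partial_\nu f=0\}$ isomorphically onto $H^k_q$.

**(F3) The Stokes operator** [BP; PS, Ch. 7]. The Helmholtz projection $\mathbb P$ is bounded on $L_q$. For positive $m\in C(\overline\Omega)$, the operator $-\mathbb P\,m\Delta$ with no-slip condition has maximal regularity in $L_{q,\sigma}$. The spectrum of $-\mathbb P\Delta$ is positive. This input is also used in [HP16].

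**(F4) Linear maximal regularity** [PS, §3.5]. Suppose $A:X_1\to X_0$ has maximal $L_r$-regularity on bounded intervals for one $r\in(1,\infty)$. Then $\dot z+Az=f$, $z(0)=z_0$, is uniquely solvable, with
$$\|z\|_{\mathbb E_\mu(T)}\le M\big(\|z_0\|_{Z_\mu}+\|f\|_{L_{p,\mu}(0,T;X_0)}\big).$$
The constant is uniform for $T\le1$. It is uniform for all $T$ if the spectrum of $A$ lies in the open right half-plane.

We also use the Sobolev embeddings and the Gagliardo–Nirenberg inequalities, chiefly
$$\|\nabla f\|_{L_{2q}}^2\le C\|f\|_{L_\infty}\|f\|_{H^2_q}. \tag{4}$$

## 2. The structure of the equations

Put $P_i=\partial_id$, and define
$$Vz=(u,\theta,d,P),\qquad |z|_\infty=\|Vz\|_{L_\infty}.$$
By interpolation and (2), $V$ maps $Z_\mu$ into $B^{2(\mu-1/p)}_{qp}\subset C(\overline\Omega)$. Since $X_1$ is dense in $Z_\mu$, every element of $Z_\mu$ satisfies $\nu_iP_i=0$ on $\partial\Omega$.

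We have
$$\operatorname{div}(\lambda\nabla d)=G_{ij}\partial_i\partial_jd+B_i\partial_i\theta,\qquad G_{ij}=\lambda\delta_{ij}I+\lambda_\tau P_i\otimes P_j,\quad B_i=\lambda_\theta P_i .$$
Also $\mathcal D_te=\theta\mathcal D_t\eta+\lambda P_k\cdot\mathcal D_tP_k$ and $\mathcal D_tP_k=\partial_k\mathcal D_td-(\partial_ku_j)P_j$. Hence the energy equation is equivalent to
$$\theta\mathcal D_t\eta-\operatorname{div}(\alpha\nabla\theta)=2\mu_s|D|^2+\operatorname{div}(\lambda\nabla d)\cdot\mathcal D_td, \tag{5}$$
where $\theta\mathcal D_t\eta=\kappa\mathcal D_t\theta-\theta B_k\cdot\mathcal D_tP_k$.

Substitute $\mathcal D_td$ from the director equation. Then (1) becomes
$$\dot z=F(z)=(\mathbb Pf_u,f_\theta,f_d).$$
By the chain rule, with $V=Vz$,
$$(f_u,f_\theta,f_d,\nabla f_d)=a(V)\nabla^2V+b_2(V)[\nabla V,\nabla V]+b_1(V)\nabla V+b_0(V). \tag{6}$$
The coefficients $a,b_0,b_1,b_2$ are $C^1$ on $\{\theta>0\}$.

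Let $\langle g\rangle$ denote the mean over $\Omega$. The Helmholtz decomposition gives a bounded operator $K:L_q\to H^1_q$ with $K\nabla g=g-\langle g\rangle$. So $F(z)$ is obtained by applying to (6) the bounded map
$$\Pi:L_q\to X_0,\qquad \Pi(f_u,f_\theta,f_d,f_P)=(\mathbb Pf_u,\ f_\theta,\ \langle f_d\rangle+Kf_P).$$

Define the principal part by $A(z_0)h=-\Pi[a(Vz_0)\nabla^2Vh]$. Explicitly,
$$A(z_0)=\operatorname{diag}(-\mathbb P\mu_s\Delta,\ L(v)),\qquad v=(\theta_0,\nabla d_0),$$
where for $w=(\theta,d)$
$$
\begin{aligned}
\Lambda w&=\gamma^{-1}(G_{ij}\partial_i\partial_jd+B_i\partial_i\theta),\\
L(v)w&=-\Big(\kappa^{-1}\big(\alpha\Delta\theta+\theta_0B_k\cdot\Lambda\partial_kw\big),\ K\big(\Lambda\partial_1w,\dots,\Lambda\partial_nw\big)\Big).
\end{aligned}
$$
All coefficients are evaluated at $v$, and none is differentiated. Thus $L(v):Y_1\to Y_0$ is defined for every continuous $v=(\theta_0,P)$ with $\theta_0>0$, and it is continuous in $v$ for the supremum norm.

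Let $L^\sharp(v)$ be the differential operator obtained by replacing $K(\dots)$ with $\Lambda w$. For smooth $v$, the difference $L(v)-L^\sharp(v)$ is compact from $Y_1$ to $Y_0$. Indeed, $\partial_k\Lambda w-\Lambda\partial_kw$ involves only $\nabla\theta$ and $\nabla^2d$, and taking the mean has finite rank.

## 3. The linear problem

**Proposition.** *Let $v=(\theta_0,P)$ be continuous on $\overline\Omega$, with $\theta_0>0$ and $\nu_iP_i=0$ on $\partial\Omega$. Then $L=L(v)$ has maximal $L_q$-regularity on bounded intervals.*

*Proof.* For $w\in H^1_q(\mathbb R;Y_0)\cap L_q(\mathbb R;Y_1)$ put
$$[w]_\omega=\|\dot w\|_{L_q(Y_0)}+\omega\|w\|_{L_q(Y_0)}+\|w\|_{L_q(Y_1)} .$$
We show that, with $C$ independent of $\omega$,
$$[w]_\omega\le C\|(\partial_t+\omega+L)w\|_{L_q(Y_0)}\qquad\text{for all large }\omega. \tag{7}$$
Since $Y_1$ is reflexive, any compact $J:Y_1\to Y_0$ satisfies $\|Jw\|_{Y_0}\le\varepsilon\|w\|_{Y_1}+C_\varepsilon\|w\|_{Y_0}$. Compact errors, and errors of small norm, can therefore be absorbed in (7).

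**Step 1: $L^\sharp$ with constant coefficients on $\mathbb R^n$.** Let $(\partial_t+\omega+L^\sharp)w=(f,g)$ with $\omega\ge1$. Take the Fourier transform in $(t,x)$, with dual variables $(\zeta,\xi)$, and put
$$s=\omega+i\zeta,\qquad b=\xi_iB_i,\qquad G=\xi_i\xi_jG_{ij},\qquad R=(\gamma s+G)^{-1}.$$
The matrix $G$ is real and symmetric. Since $|\xi_iP_i|^2\le2\tau|\xi|^2$, we have $G\ge\min(\lambda,\lambda+2\tau\lambda_\tau)|\xi|^2$.

The equations read
$$(\kappa s+\alpha|\xi|^2)\hat\theta-i\theta_0\,b\cdot(s\hat d-\hat g)=\kappa\hat f,\qquad \hat d=R(\gamma\hat g+ib\hat\theta).$$
Eliminating $\hat d$ gives
$$\sigma\hat\theta=\kappa\hat f-\theta_0B_k\cdot GR\,\widehat{\partial_kg},\qquad \sigma=\kappa s+\alpha|\xi|^2+\theta_0\,s\,b\cdot Rb .$$
For $c>0$ and $\operatorname{Re}s\ge0$ we have $\operatorname{Re}\frac{s}{\gamma s+c}\ge0$. Diagonalising $G$ therefore gives $\operatorname{Re}\sigma\ge\alpha|\xi|^2$. At $\xi=0$ we have $\sigma=\kappa s$.

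So $1/\sigma$ and $R$ are smooth on $\{\operatorname{Re}s\ge0,\ (s,\xi)\ne0\}$. They are homogeneous of degree $-2$ under $(s,\xi)\mapsto(r^2s,r\xi)$. Their products with $\omega$, $\zeta$ or $\xi_i\xi_j$ have degree 0, and hence satisfy (F1) uniformly in $\omega$. In $L_q(\mathbb R^{1+n})$ we obtain
$$\|\dot\theta\|+\omega\|\theta\|+\|\nabla^2\theta\|\le C(\|f\|+\|\nabla g\|).$$
The formula for $\hat d$ then bounds $\dot d$, $\omega d$ and $\nabla^2d$ in $L_q(H^1_q)$ by the norms of $g$ and $\nabla\theta$ in that space. This is (7) for $L^\sharp$.

**Step 2: the half-space $\{x_n>0\}$, with $P_n=0$.** Here $B_n=0$, and $G_{nj}=G_{jn}=0$ for $j<n$. Thus $L^\sharp$ contains only even powers of $\partial_n$, so it commutes with reflection. By the Neumann conditions, the even extension of $(\theta,d)$ lies in $H^2_q(\mathbb R^n)\times H^3_q(\mathbb R^n)$. Step 1 applies to it and gives (7).

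**Step 3: localisation.** Near a boundary point, choose Cartesian coordinates in which $\Omega=\{x_n>h(x')\}$, with $h(0)=0$ and $\nabla h(0)=0$. Then $P_n(0)=0$. With a mollifier $\varrho_t$, set
$$\Phi(y)=\big(y'-y_n(\varrho_{y_n}*\nabla h)(y'),\ h(y')+y_n\big),\qquad y_n\ge0 .$$
The function $\varrho_{y_n}*\nabla h$ has bounded derivatives up to order two, and its third derivatives are $O(1/y_n)$. So $\Phi$ is a $C^{2,1}$ chart with $\Phi'(0)=I$. It preserves the Neumann condition, because $\partial_n\Phi(y',0)=(-\nabla h,1)$ is normal to $\partial\Omega$.

Let $w$ be supported in a small neighbourhood $U$ of $x_0\in\overline\Omega$. Replace $L(v)$ by $L(v(x_0))$, then by $L^\sharp(v(x_0))$, and pass to the chart if $x_0\in\partial\Omega$. The first error has norm tending to zero as $U$ shrinks. The second is compact. The third is a sum of errors of these two kinds. Steps 1 and 2 therefore give (7) for such $w$.

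Choose a finite $C^{2,1}$ partition of unity $(\varphi_j)$ subordinate to these neighbourhoods, with $\partial_\nu\varphi_j=0$. For instance, take radial bump functions in the charts and divide by their sum.

The commutators $[L(v),\varphi_j]:Y_1\to Y_0$ are compact. For smooth $v$ this follows from Leibniz's rule for $L^\sharp(v)$, and for continuous $v$ it follows by uniform approximation. Apply the local estimates to $\varphi_jw$, sum, and absorb the commutators. This proves (7).

**Step 4: existence.** Insert $w(t)=e^{i\zeta t}\chi(t)y$ in (7), where $y\in Y_1$ and $\chi$ is a fixed bump function. This gives
$$|s|\,\|y\|_{Y_0}+\|y\|_{Y_1}\le C\|(s+L)y\|_{Y_0}\qquad\text{for large }\operatorname{Re}s .$$
The same holds for each $v_r=(1-r+r\theta_0,\ rP)$, $0\le r\le1$. By continuity and compactness it holds uniformly in $r$.

At $r=0$ the operator is diagonal, with positive multiples of $-\Delta$ as entries. By (F2) and the method of continuity, $s+L$ is invertible for large $\operatorname{Re}s$. As $Y_0$ is reflexive, $-L$ generates an analytic $C_0$-semigroup.

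For large $\omega$ and forcing in $C_c^\infty((0,\infty);Y_1)$, estimate (7) applies to the Duhamel solution for $\omega+L$, extended by zero to $t<0$. Density completes the proof. ∎

By the Proposition and (F3), fact (F4) applies to $A(z_0)$ for every $z_0\in Z_\mu^+$.

*Remark.* The difference $L-L^\sharp$ is still compact if $v\in H^1_r$ with $r>n$ and $r\ge q$. This covers all data in $Z_\mu^+$ when $2(\mu-1/p)>1$. In that case $L^\sharp$, the operator of [HP16, Theorem 2], also has maximal regularity.

## 4. Proof of the Theorem

### (a) Local well-posedness

Let $A=A(z_0)$. For $z,h\in X_1$ with $|z-z_0|_\infty$ small, differentiating (6) and using (4) gives
$$\|F'(z)h+Ah\|_0\le C|z-z_0|_\infty\|h\|_1+C(1+\|z\|_1)|h|_\infty+C\big((1+\|z\|_1)\,|h|_\infty\|h\|_1\big)^{1/2}.$$
So for each $\varepsilon>0$ there is $\delta>0$ such that
$$\|F'(z)h+Ah\|_0\le\varepsilon\|h\|_1+C_\varepsilon(1+\|z\|_1)|h|_\infty\qquad\text{if }|z-z_0|_\infty\le\delta. \tag{8}$$
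Moreover, $F$ is $C^1$ from $\{z\in\mathbb E_\mu(T):\theta>0\}$ to $L_{p,\mu}(0,T;X_0)$. Indeed, the coefficients in (6) depend on $z$ in a $C^1$ way in the supremum norm, and the remaining operations are bounded and multilinear by (4).

Let $\bar z=e^{-tA}z_0$, and let $\mathcal B$ be the closed ball of radius $r$ about $\bar z$ in $\mathbb E_\mu(T)$. For $z_1$ near $z_0$ and $z\in\mathcal B$, let $\Gamma z$ be the solution $y$ of
$$\dot y+Ay=F(z)+Az,\qquad y(0)=z_1 .$$
For small $r$ and $T$, estimate (8) applies throughout $\mathcal B$. By (F4),
$$\|\Gamma'(z)\|\le M\Big(\varepsilon+C_\varepsilon'\big(r+\big\|1+\|\bar z\|_1\big\|_{L_{p,\mu}(0,T)}\big)\Big).$$
Choose $\varepsilon$, then $r$, then $T$, so that this is at most $\frac12$. After decreasing $T$ and $\|z_1-z_0\|_{Z_\mu}$, we also have
$$\|\Gamma\bar z-\bar z\|\le M\big(\|z_1-z_0\|_{Z_\mu}+\|F(\bar z)+A\bar z\|_{L_{p,\mu}(0,T;X_0)}\big)\le r/4 .$$
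Hence $\Gamma$ has a unique fixed point in $\mathcal B$. It is Lipschitz in $z_1$, and $T$ is uniform for $z_1$ near $z_0$.

Any solution starting at $z_0$ lies in $\mathcal B$ once $T$ is small enough. This gives local, and hence global, uniqueness.

The time weight is irrelevant away from $t=0$, so $z\in C((0,T];Z_1)$. We continue the solution to a maximal interval by restarting with $\mu=1$. A compact part of the orbit requires only finitely many restarts, so Lipschitz dependence holds on every $[0,T]\subset[0,t^+)$.

Finally, replace $F$ by $cF$ in the definition of $\Gamma$. Since $\|\Gamma'\|\le\frac12$ at $c=1$, the implicit function theorem shows that the fixed point is $C^1$ in $c$ near 1. By uniqueness it equals $z(ct)$. Differentiating at $c=1$ gives $t\dot z\in\mathbb E_\mu(T)$. The same argument on overlapping later intervals extends this to every $T<t^+$.

In particular, $z\in C((0,t^+);X_1)\cap C^1((0,t^+);Z_1)$. This justifies the computations below.

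### (b) The constraint and the balance laws

The function $\phi=|d|^2-1$ satisfies
$$\mathcal D_t\phi=\gamma^{-1}\operatorname{div}(\lambda\nabla\phi)+2\gamma^{-1}\lambda|\nabla d|^2\phi,\qquad\partial_\nu\phi=0,\qquad\phi(0)=0 .$$
Multiply by $\phi$ and integrate by parts. With $\vartheta=n/(2q)<1$, the term containing $\nabla\gamma$ is bounded by
$$C\|\nabla V\|_{L_{2q}}\|\nabla\phi\|_{L_2}\|\phi\|_{L_{2q'}}\le C\|z\|_1^{1/2}\|\phi\|_{H^1_2}^{1+\vartheta}\|\phi\|_{L_2}^{1-\vartheta}.$$
Young's inequality gives, on each interval $(0,T]$ with $T<t^+$,
$$\frac d{dt}\|\phi\|_{L_2}^2\le C\big(1+\|z\|_1^{1/(1-\vartheta)}\big)\|\phi\|_{L_2}^2 .$$
The coefficient is integrable by Hölder's inequality, because (2) says that $\frac1p+(1-\mu)<1-\vartheta$. Gronwall's lemma gives $\phi=0$.

Testing the momentum equation with $u$ gives $\frac d{dt}\int\frac12|u|^2=-\int S:\nabla u$. Integrating the energy equation gives $\frac d{dt}\int e=\int S:\nabla u$. So the total energy is conserved.

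Since $d\cdot\mathcal D_td=0$, dividing (5) by $\theta$ and integrating yields
$$\frac{d\mathsf N}{dt}=\int_\Omega\Big(\frac{\alpha|\nabla\theta|^2}{\theta^2}+\frac{2\mu_s|D|^2+\gamma|\mathcal D_td|^2}{\theta}\Big)\ge0 .$$
If this vanishes, then $\nabla\theta=0$ and $\mathcal D_td=0$. Also $u=0$, because $\int|\nabla u|^2=2\int|D|^2$. Hence $z(t)\in\mathcal E$, and the solution is stationary from that time on.

### (c) Bounded solutions are global

Choose $\mu'<\mu$ that still satisfies (2). The embedding $Z_\mu\subset Z_{\mu'}$ is compact, so by (3) the orbit lies in a compact subset of $Z^+_{\mu'}$.

By the proof of (a), solutions starting in this set exist up to a common time $T\in(0,1]$. Thus $t^+=\infty$. The time-$T$ map is continuous from this set into $Z_1^+$, and its compact image contains $\{z(t):t\ge T\}$.

### (d) Stability

Put $Qz=(0,\langle\theta\rangle,\langle d\rangle)$ and $y=z-Qz$. All coupling terms are at least quadratic at $z_*$, so
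$$-F'(z_*)=A(z_*)=A_*:=-\operatorname{diag}\big(\mu_s\mathbb P\Delta,\ \tfrac\alpha\kappa\Delta,\ \tfrac\lambda\gamma\Delta\big).$$
We have $QA_*=0=A_*Q$. On $\ker Q$, the operator $A_*$ has compact resolvent and positive spectrum. Fix $\beta>0$ below that spectrum.

In (6) we have $\nabla Vz=\nabla Vy$. Also $b_0(VQz)=0$, because constant states are stationary. By (4), the quadratic term is $O(|y|_\infty\|y\|_1)$. Since $a$, $b_1$ and $b_0'$ are continuous, the remainder $\mathcal R=F(z)+A_*y$ satisfies
$$\|\mathcal R\|_0\le\varepsilon\|y\|_1\qquad\text{if }|z-z_*|_\infty\le\delta,$$
for a suitable $\delta=\delta(\varepsilon)<\theta_*$. The equation splits as
$$\dot y+A_*y=(I-Q)\mathcal R,\qquad \frac d{dt}Qz=Q\mathcal R .$$

Suppose $|z-z_*|_\infty\le\delta$ on $[0,T]$. Apply (F4) to $A_*-\beta$ on $\ker Q$. For a fixed small $\varepsilon$ the remainder is absorbed, and
$$\|e^{\beta t}y\|_{\mathbb E_\mu(T)}\le C\|z_0-z_*\|_{Z_\mu}, \tag{9}$$
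with $C$ independent of $T$. Since $(1-\mu)p'<1$, Hölder's inequality then gives
$$|Qz(t')-Qz(t)|\le C\int_t^{t'}\|y\|_1\le Ce^{-\beta t}\|z_0-z_*\|_{Z_\mu}\qquad(0\le t\le t'\le T). \tag{10}$$
Together these yield $\|z(t)-z_*\|_{Z_\mu}\le C\|z_0-z_*\|_{Z_\mu}$ on $[0,T]$.

For small data, therefore, $|z-z_*|_\infty$ never reaches $\delta$, and $z$ is global by (c). This proves stability in $Z_\mu$, and the choice $\mu=1$ gives stability in $Z_1$.

By (10), $Qz$ converges exponentially. On $[1,\infty)$, estimate (9) controls the unweighted norm, so $e^{\beta t}y$ is bounded there in $Z_1$. This proves (d).

### (e) Long-time behaviour

By (c), the $\omega$-limit set of $z$ in $Z_1^+$ is nonempty and compact, and it attracts $z(t)$. By (a) it is forward invariant. Since $\mathsf N$ is continuous and is monotone along $z$, it is constant on this set. By (b), the set lies in $\mathcal E$.

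If $\liminf\|\nabla d(t)\|_{L_2}=0$, the set contains a constant state. Then (d), applied at a late time, gives exponential convergence. The converse is immediate. ∎

## 5. The condition in (e) cannot be dropped

If $\Omega\subset\mathbb R^2$ is simply connected, then $\mathcal E$ does consist of constants. Write $d=(\cos\varphi,\sin\varphi)$. Then $\operatorname{div}(\lambda\nabla\varphi)=0$ and $\partial_\nu\varphi=0$, so $\varphi$ is constant. This is the argument of [HP16], and it needs a globally defined angle.

**The limit need not be constant.** This example is from [DSS1]. On a spherical shell, take $u=0$, $\theta$ constant and $d=x/|x|$. Since $\lambda$ is radial and $\partial_rd=0$, this state lies in $\mathcal E$ for every admissible $\psi$. It is a bounded solution that does not approach the constants.

**The rate need not be exponential, even if nonconstant limits are allowed.** Take
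$$\Omega=\{x\in\mathbb R^4:\ 1<r=|x|<e^{\pi/\sqrt7}\},\qquad\psi=\theta-\theta\log\theta+\tau,\qquad\mu_s=\alpha=\gamma=1 .$$
Let $H:S^3\to S^2$ be the Hopf map, so that $\Delta_{S^3}H=-8H$. Use the classical equivariant ansatz
$$u=0,\qquad d=\big(\cos h(r,t)\,H(x/r),\ \sin h(r,t)\big).$$
Then $\operatorname{div}S=-h_t\nabla h-\nabla\tau$ is a radial gradient, which the pressure absorbs. System (1) reduces to
$$h_t=h_{rr}+\frac3rh_r+\frac4{r^2}\sin2h,\qquad\theta_t-\Delta\theta=h_t^2,$$
with Neumann conditions.

The linearisation of the first equation at $h=0$ is self-adjoint in $L_2(r^3dr)$ and has compact resolvent. Its kernel is spanned by a function $k$ with $k'(r)=r^{-2}\sin(\sqrt7\log r)$. The nonlinear remainder is $-\frac{16}3r^{-2}h^3+O(h^5)$.

The centre manifold theorem [HI, Ch. 2] therefore gives a locally invariant $C^2$ curve $h=ak+O(a^2)$ in $H^2_2$, parametrised by the component $a$ along $k$. Projecting the equation onto $k$ gives
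$$\dot a=-ca^3+O(a^4),\qquad c=\frac{16\int k^4\,r\,dr}{3\int k^2\,r^3\,dr}>0 .$$
For small $a(0)>0$ we obtain $a(t)\sim(2ct)^{-1/2}$ and $\|h_t\|_{H^2_2}=O(t^{-3/2})$. The equation for $h$ then bounds $h$ in $C^3$.

Take $\theta(0)=1$. Then $\theta\ge1$. The source $h_t^2$ is bounded and is integrable in time in the supremum norm, so $\theta$ stays bounded in $B^{2-2/p}_{qp}$. Thus (3) holds, but $d$ converges to $(H,0)$ only at the rate $t^{-1/2}$.
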